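\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vt}{\bm{\vartheta}}
\newcommand{\vr}{\bm{\rho}}

\begin{document}

\title{\bf Spin-Curvature Force near an Oblate Body, Quadratic Growth of the
Violation of the Weak Equivalence Principle and an Optimal Gyroscope Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orbiting gyroscope is pushed off its geodesic by the spin-curvature force.
On an equatorial orbit the displacement has been predicted to grow linearly in
time, but the oblateness of the Earth stops this growth within weeks. We show
that on a polar orbit the oblateness acts as an amplifier and makes the growth
quadratic. We first solve the linear-in-spin Papapetrou equation, for all
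times, along orbits that are periodic up to a symmetry in an arbitrary
stationary axisymmetric space-time. No separability or hidden symmetry is
needed. The post Newtonian limit gives the quadratic law, with a remainder
estimate that is uniform in time. The orbit-averaged equations then show that
the law is optimal among all inclinations, eccentricities and spin directions,
and they describe its nonlinear saturation. For the parameters of the
equatorial proposal, the amplitude after $t$ years is $164\,t^2\ \mu$m. The
proposal gave $5\,t\ \mu$m, which oblateness reduces to at most $0.16\ \mu$m.
The quadratic term cannot be imitated by an error in the release of the test
bodies.
\end{abstract}

\section{Introduction}

A test body without structure follows a geodesic. A spinning body obeys the
Mathisson--Papapetrou--Dixon equations \cite{Mat,Pap,Dix}, in which its spin
couples to the curvature. Two bodies released together therefore separate if
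one of them spins, and in this sense the weak equivalence principle fails for
rotating bodies. Gravity Probe B measured the action of gravity on the spin
\cite{GPB}. For the action of the spin on the orbit it gave only upper limits
\cite{Ni}.

Wu \cite{Wu} proposed to accumulate this weak force by resonance. A gyroscope
on an equatorial orbit, with its spin in the orbital plane, is driven normal to
the plane at the orbital frequency. He found an amplitude growing by
$5.04\ \mu$m per year for a spin per unit mass of $10^3\ {\rm m^2/s}$. The
resonance had been studied earlier by Karpov \cite{Kar}, who showed that the
linear growth is the beginning of a beat. He also showed that, on an equatorial
orbit, the oblateness of the Earth shortens the beat to two months and reduces
its amplitude by six orders of magnitude.

Much more is now known about the motion of spinning bodies. The deviation from
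geodesics has been computed in the Kerr field \cite{MS,BG}, and the averaged
post Newtonian problem without oblateness has been solved in elliptic functions
\cite{BC}. At first order in spin the motion in the Kerr field is known
analytically \cite{Wit,SW,Pio}. Recent work extends this to space-times with
Killing--Yano symmetry \cite{SRID}, and to all space-times in which geodesic
motion and parallel transport are separable \cite{WS}. These methods do not
cover an oblate planet, where even the Newtonian motion is not integrable
\cite{IS}.

In this paper, separability is replaced by a conservation law attached to
families of geodesics. It gives the exact solution (\ref{phiN}). Near an oblate
body this solution contains a term that grows as $t^2$, equations
(\ref{main}) and (\ref{law}). We then show that no other orbit does better,
find the amplitude at which the growth ends, and estimate the observable
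effect. Three of the ideas used are known. The force on a spin and its
precession come from one Hamiltonian \cite{BOC,WS}, and both can be related to
curvature integrals along neighbouring curves \cite{FGHN}. A drift of the
inclination of a satellite produces, through the oblateness, a shift of the
node quadratic in time; this is a familiar source of error in satellite tests
\cite{Ior}. Special inclinations have been proposed to obtain small divisors in
other tests of gravity \cite{DE}. To our knowledge the exact solution, the
quadratic law for the spin force, its optimality and its saturation are new.

\section{Equation of Motion of a Spinning Particle}

In this section and the next, $c=1$, the signature is $(-+++)$, and
$[\nabla_c,\nabla_d]V^a=R^a{}_{bcd}V^b$. Let $u$ be the unit tangent of a
reference geodesic, and let a dot denote $\nabla_u$. Let $s^{ab}$ be the spin
tensor per unit mass, with $s^{ab}u_b=0$. To first order in spin, $s^{ab}$ is
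parallel transported and the deviation $\xi$ of the gyroscope obeys
\cite{MS,BG}
\be\label{dev}
\ddot\xi^a+R^a{}_{bcd}u^b\xi^cu^d=f^a,\qquad
f^a=-\tfrac12R^a{}_{bcd}u^bs^{cd},\qquad u\cdot\dot\xi=0 .
\ee
Multiples of $u$ in $\xi$ only shift the origin of proper time.

Embed the reference geodesic in a family of unit-speed geodesics with parameter
$\lambda$. The variation $\eta$ solves (\ref{dev}) with $f=0$, that is, it is a
Jacobi field. The symmetry of the curvature tensor gives
\be\label{W}
W(\eta,\xi)\equiv\eta\cdot\dot\xi-\dot\eta\cdot\xi,\qquad
\frac{d}{d\tau}W(\eta,\xi)=\eta\cdot f .
\ee
Along each geodesic take a parallel right-handed orthonormal triad $e_A$
orthogonal to $u$, depending smoothly on $\lambda$. Bold letters denote
components in this triad. Thus $s^{ab}=\epsilon^{ABC}e_A^ae_B^bs_C$ with
constant $\bs$. The rate $\vt$ at which the triad turns across the family is
defined by
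\be\label{theta}
\theta_{AB}\equiv e_A\cdot\nabla_\lambda e_B=-\epsilon_{ABC}\vartheta_C ,
\ee
so that the matrix $\theta$ acts as $\vt\times$. Since $\nabla_ue_B=0$, we have
$\dot\theta_{AB}=R_{abcd}e_A^ae_B^bu^c\eta^d$. Therefore
\be
\frac{d}{d\tau}(\bs\cdot\vt)=-\tfrac12R_{abcd}s^{ab}u^c\eta^d=-\eta\cdot f .
\ee
Adding (\ref{W}), we find that every family of geodesics gives a constant of
the motion,
\be\label{Q}
Q[\eta]=W(\eta,\xi)+\bs\cdot\vt={\rm const}.
\ee
If the geodesics and triads are generated by a Killing field $K$, then
$\nabla_\lambda e_B=\nabla_{e_B}K$. In that case $W(K,\xi)$ is the variation of
$K\cdot u$, and
\be\label{thK}
\bs\cdot\vt_K=\tfrac12s^{ab}\nabla_aK_b ,
\ee
so (\ref{Q}) reduces to Dixon's conservation law \cite{Dix}.

\section{Exact Solution on a Periodic Orbit}

Let the space-time have commuting Killing fields $\partial_t$ and
$\partial_\varphi$, and put $E=-u\cdot\partial_t$, $L=u\cdot\partial_\varphi$.
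Suppose that the reference orbit belongs to a family $\gamma$, smoothly
labelled by $E$ and $L$, with
\be\label{per}
\gamma(\tau+T)=\Phi\,\gamma(\tau).
\ee
Here $\Phi$ is the shift $(t,\varphi)\to(t+\Delta t,\varphi+\Delta\varphi)$,
and $T$, $\Delta t$, $\Delta\varphi$ depend on $E$ and $L$. If the field is
symmetric about the equator, $\Phi$ may also include the spatial inversion. The
inclined, nearly circular orbits of Section 4 form such a family.

The triad at $\tau+T$ and the image of the triad at $\tau$ are both parallel.
They differ by a constant rotation $\Lambda(E,L)$,
\be\label{hol}
e_B(\tau+T)=\pm\,\Phi_*e_A(\tau)\,\Lambda_{AB},
\ee
where the lower sign accompanies the inversion. For $\lambda=E$ or $L$, define
\be\label{rho}
K_\lambda=(\partial_\lambda\Delta t)\,\partial_t
+(\partial_\lambda\Delta\varphi)\,\partial_\varphi ,\qquad
(\partial_\lambda\Lambda)\Lambda^{-1}=\vr_\lambda\times .
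\ee
The coefficients in $K_\lambda$ are evaluated on the reference orbit, so
$K_\lambda$ is a Killing field. We choose the initial triads so that
$\vt(0)=0$ on the reference orbit for both variations $\eta_E$ and $\eta_L$.
Differentiating (\ref{per}) and (\ref{hol}) with respect to $\lambda$ gives
\be\label{mono}
\Phi_*^{-1}\eta_\lambda(\tau+T)=\eta_\lambda+K_\lambda-(\partial_\lambda T)u,
\qquad
\vt(T)=\Lambda^{-1}\big(\vt_{K_\lambda}(0)+\vr_\lambda\big).
\ee

Now put $\xi_N(\tau)=\Phi_*^{-N}\xi(\tau+NT)$. Since $\Phi$ is an isometry,
$\xi_N$ solves (\ref{dev}) with spin $\bs_N=\Lambda^N\bs_0$. Apply (\ref{Q}) to
$\xi_N$ between $\tau=0$ and $\tau=T$, and use (\ref{mono}) and $W(u,\xi)=0$.
With all quantities evaluated at $\tau=0$, the result is
\be
W(\eta_\lambda,\xi_N)=W(\eta_\lambda,\xi_{N+1})
+\big[W(K_\lambda,\xi_{N+1})+\bs_{N+1}\cdot\vt_{K_\lambda}\big]
+\vr_\lambda\cdot\bs_{N+1}.
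\ee
The bracket is Dixon's constant $q_\lambda\equiv Q[K_\lambda]$. It does not
depend on $N$, because $\Phi$ preserves $K_\lambda$. Hence
\be\label{sum}
W(\eta_\lambda,\xi_N)=W(\eta_\lambda,\xi_0)-Nq_\lambda
-\vr_\lambda\cdot\sum_{k=1}^N\bs_k .
\ee

To recover the deviation, note that the data $(\xi,\dot\xi)$ modulo $u$ form a
six-dimensional space on which $W$ is non-degenerate. Since $W(K,\eta)$ is the
variation of $K\cdot u$,
\be
W(\partial_\varphi,\eta_L)=W(\eta_E,\partial_t)=1,\qquad
W(\partial_\varphi,\eta_E)=W(\partial_t,\eta_L)
=W(\partial_t,\partial_\varphi)=0 .
\ee
We can also arrange $W(\eta_E,\eta_L)=0$ by an $E$-dependent choice of the
origin of $\varphi$. The data at $\tau=0$ then decompose as
\be\label{dec}
\xi_N=\delta\varphi_N\,\partial_\varphi+\delta t_N\,\partial_t
+\delta L_N\,\eta_L+\delta E_N\,\eta_E+\zeta_N ,
\ee
where $\zeta_N$ lies in the plane that is $W$-orthogonal to the other four
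fields. We have $\delta\varphi_N=W(\xi_N,\eta_L)$ and
$\delta t_N=W(\eta_E,\xi_N)$. Equations (\ref{sum}) and (\ref{Q}) give
\begin{align}
\delta\varphi_N&=\delta\varphi_0+Nq_L+\vr_L\cdot\sum_{k=1}^N\bs_k, &
\delta t_N&=\delta t_0-Nq_E-\vr_E\cdot\sum_{k=1}^N\bs_k,\label{phiN}\\
\delta L_N&=\delta L_0-(\bs_N-\bs_0)\cdot\vt_{\partial_\varphi}, &
\delta E_N&=\delta E_0+(\bs_N-\bs_0)\cdot\vt_{\partial_t}.\label{LN}
\end{align}
If $\Lambda$ is the rotation by $\alpha\ne0$ about the unit vector $\bm m$, and
$\bs_\perp$ is the part of $\bs_0$ normal to $\bm m$, the sum is
\be\label{geo}
\sum_{k=1}^N\bs_k=N(\bm m\cdot\bs_0)\bm m
+\frac{\sin(N\alpha/2)}{\sin(\alpha/2)}\,\Lambda^{(N+1)/2}\bs_\perp .
\ee

By (\ref{mono}), the period map of Jacobi fields preserves the span of the four
fields. It also preserves $W$, and hence the plane of $\zeta$. On that plane it
is the linearized return map $P$ of geodesics at fixed $E$ and $L$. So
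\be\label{zeta}
\zeta_{N+1}=P\zeta_N+B\bs_N ,
\ee
where $B$ is the response to $f$ over one period. Suppose that $P$ is elliptic
and shares no eigenvalue with $\Lambda$. Then $C\Lambda-PC=B$ has a solution
$C$, and $\zeta_N=C\bs_N+P^N(\zeta_0-C\bs_0)$ is bounded. In that case
(\ref{phiN}) contains all the secular growth, expressed through geodesic
quantities alone.

The initial position and velocity enter (\ref{phiN}) only through terms linear
in $N$. We remove them by a second difference. Using (\ref{geo}) and
$(\Lambda^N-1)\bs_\perp=2\sin(N\alpha/2)\,\bm m\times\Lambda^{N/2}\bs_\perp$,
we obtain
\be\label{D}
D_N\equiv\delta\varphi_{2N}-2\delta\varphi_N+\delta\varphi_0
=\frac{2\sin^2(N\alpha/2)}{\sin(\alpha/2)}\;
\vr_L\cdot\big(\bm m\times\Lambda^{N+1/2}\bs_0\big).
\ee
This holds for every $N$ and every release, in a field of any strength. For a
geodesic, $D_N=0$. For a gyroscope with $\vr_L\cdot(\bm m\times\bs_0)\ne0$, it
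grows as $N^2$ while $N\alpha$ is small. A large effect therefore requires an
orbit on which $\Lambda$ is close to the identity but varies rapidly with $L$.

\section{Post Newtonian Approximation}

Consider a body of mass $M$, radius $R$, oblateness $J_2$ and angular momentum
$J_\oplus\bz$, symmetric about its axis and its equator. An orbit has semimajor
axis $a$, eccentricity $e$, inclination $i$ and unit normal $\bl$. Put
$p=a(1-e^2)$, $n=\sqrt{GM/a^3}$, $h=\sqrt{GMp}$ and
\be\label{rates}
\omega_Q=\frac{3nJ_2R^2}{2p^2},\qquad
\omega_G=\frac{3nGM}{2c^2p},\qquad
\omega_L=\frac{2GJ_\oplus}{c^2(ap)^{3/2}} .
\ee
We use the following standard first-order results \cite{Bro,BOC}. The node
advances at the rate $\omega_L-\omega_Q\cos i$. The oblateness turns the perigee
at the rate $\frac12\omega_Q(5\cos^2i-1)$. The axis of a gyroscope precesses
with mean angular velocity
\be\label{prec}
\bm\omega_s=\kappa\bl+\tfrac14\omega_L\bz,\qquad
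\kappa=\omega_G-\tfrac34\omega_L\cos i .
\ee

The small parameters are $j=J_2R^2/a^2$ and $\varepsilon=GM/c^2a$. We assume
$\varepsilon\ll j\ll1$ and put $\delta=j+\varepsilon/j$. For the Earth,
$\delta\approx10^{-3}$. We also assume that the geodesic and transport equations
depend smoothly on $j$ and $\varepsilon$, that the higher zonal harmonics are
$O(j^2)$, and that $\omega_L/\omega_G$ is bounded. In remainder terms the units
are $a=n=1$. {\em The constants in these terms do not depend on $N$, $j$ or
$\varepsilon$.}

We first construct the family (\ref{per}) near $i=\pi/2$, labelling it by the
Kepler values of $a$ and $\cos i=L/h$. At fixed $E$ and $L$, follow an orbit
from the ascending to the descending node, and then apply the inversion. For
$j=\varepsilon=0$, the circular orbit is a fixed point of this map, with
linearization $P=-1$. By the implicit function theorem the fixed point persists
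and is smooth in $E,L,j,\varepsilon$. The period $T\simeq\pi/n$ is half a
revolution, and $\Delta\varphi$ is the advance of the node in that time.

Let $I$ be the generator of rotations of the eccentricity vector. The perigee
rate gives
\be
-P=1+\tfrac12T\omega_Q(5\cos^2i-1)\,I+O(j^2,\varepsilon).
\ee
Near the pole, the traceless part of $P$ is therefore a nonzero multiple of
$I+O(\delta)$. Since $\det P=1$, $P$ is conjugate to a rotation by a matrix
close to the identity. Its powers are uniformly bounded.

For $\varepsilon=0$ the problem is invariant under $\varphi\to-\varphi$, so
$\Delta\varphi$ is odd in $L$. Thus
$\Delta\varphi=-T\omega_Q\cos i\,[1+O(j)]+O(\varepsilon)$, and
\be\label{shear}
\partial_L\Delta\varphi=-\frac{T\omega_Q}{h}\,[1+O(\delta)],\qquad
\partial_E\Delta\varphi=O(j\cos i,\varepsilon).
\ee
Take as initial triad the coordinate axes, boosted to the rest frame of the
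orbit. The condition $\vt(0)=0$ changes their dependence on $E$ and $L$ only by
$O(\varepsilon)$. Parallel transport over one period turns the triad by
$T\bm\omega_s+O(\varepsilon j)$, and $\Phi^{-1}$ turns it back about $\bz$ by
$\Delta\varphi$. Hence
\be\label{am}
\alpha\bm m=-\Delta\varphi\,\bz+T\bm\omega_s+O(\varepsilon j),\qquad
\vr_\lambda=-(\partial_\lambda\Delta\varphi)\bz+O(\varepsilon).
\ee
Also $\vt_{\partial_\varphi}=\bz+O(\varepsilon)$ and
$\vt_{\partial_t}=O(\varepsilon)$ by (\ref{thK}).

Let the gyroscope and a spinless body be released together, so that the data of
$\xi_0$ vanish. Then
$q_\lambda=(\partial_\lambda\Delta\varphi)\,\bz\cdot\bs_0+O(\varepsilon s)$,
where $s=|\bs|$, and (\ref{phiN}) becomes
\be\label{PN}
\begin{aligned}
\delta\varphi_N&=-\partial_L\Delta\varphi\sum_{k=1}^N\bz\cdot(\bs_k-\bs_0)
+O(N\varepsilon s),\\
\delta t_N&=\partial_E\Delta\varphi\sum_{k=1}^N\bz\cdot(\bs_k-\bs_0)
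+O(N\varepsilon s).
\end{aligned}
\ee

By (\ref{shear}) and (\ref{am}), the component $\alpha\,\bm m\cdot\bz$
increases with $L$ and vanishes at exactly one near-polar inclination, where
$\cos i=O(\varepsilon/j)$. We call this the {\em resonant orbit}. On it
\be
\alpha=T\omega_G[1+O(\delta)],\qquad \bm m=\bl+O(\delta),\qquad
\partial_E\Delta\varphi=O(\varepsilon).
\ee
Choose $\bs_0=s\,\bz\times\bm m$, which points along the line of nodes up to
$O(\delta)$. Then $\bz\cdot\bs_k=s\sin k\alpha$ exactly, and
\be
\sum_{k=1}^N\sin k\alpha=\frac{1-\cos N\alpha}{2\tan(\alpha/2)}
+\frac{\sin N\alpha}{2}.
\ee
The last term contributes only $O(jN\varepsilon s)$ to (\ref{PN}). We obtain
\be\label{main}
\boxed{\;\delta\varphi_N=\frac{s}{h}\,\frac{\omega_Q}{\omega_G}\,
(1-\cos N\alpha)\,[1+O(\delta)]+O(N\varepsilon s)\;}
\ee
for all $N\ge0$.

All other parts of (\ref{dec}) are $O(N\varepsilon s)$. For $\delta t_N$ this
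follows from (\ref{PN}), and for $\delta L_N$ and $\delta E_N$ from (\ref{LN}).
For $\zeta_N$ it follows from (\ref{zeta}), because $B=O(\varepsilon)$ and the
powers of $P$ are bounded. Between two nodes the force adds only
$O(\varepsilon s)$. The remainder $O(N\varepsilon s)$ has the size of the whole
effect in \cite{Wu,Kar}.

So the orbit of the gyroscope turns about the polar axis. With $t\simeq NT$ and
$\omega_G^{-1}\gg t\gg\omega_Q^{-1}$, the angle is
$\delta\varphi\simeq s\,\omega_Q\omega_Gt^2/2h$. Equation (\ref{D}) gives the
release-independent form, which has no remainder linear in $N$:
\be\label{DPN}
D_N=\frac{4s}{h}\,\frac{\omega_Q}{\omega_G}\,\sin^2\frac{N\alpha}{2}\,
\Big[\cos\big(N+\tfrac12\big)\alpha+O(\delta)\Big].
\ee

The mechanism is simple. The geodetic precession tips the spin towards the
pole. The polar component of the total angular momentum is conserved, so the
inclination drifts linearly in time. The oblateness converts this drift into an
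accelerating motion of the node.

\section{Test of Gravity With a Gyroscope on an Arbitrary Orbit}

To compare all orbits we now use the first-order orbit-averaged equations. The
statements of this section are results about those equations. Per unit mass,
and omitting terms that depend only on $a$ and $e$, the averaged Hamiltonian is
\cite{BOC,BC,Bro}
\be\label{H}
H=-\tfrac12h\omega_Q(\bl\cdot\bz)^2+h\omega_L\,\bl\cdot\bz
+\bm\omega_s\cdot\bs ,
\ee
with $\cos i=\bl\cdot\bz$ in (\ref{prec}). The elements $a$ and $e$ are
constant, and
\be\label{sec}
h\frac{d\bl}{dt}=\frac{\partial H}{\partial\bl}\times\bl,\qquad
\frac{d\bs}{dt}=\bm\omega_s\times\bs .
\ee
From now on a dot means $d/dt$. Let $\Omega$ be the longitude of the node,
$\ve_1$ the direction of the node, $\ve_2=\bl\times\ve_1$ and $\ve_3=\bl$. Since
$\dot\bl=\dot\Omega\sin i\;\ve_1-(di/dt)\,\ve_2$, equation (\ref{sec}) gives
\be\label{iO}
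\frac{di}{dt}=\frac{\kappa s_1}{h},\qquad
\dot\Omega\sin i=\Big(\omega_L-\omega_Q\cos i-\frac{3\omega_Ls_3}{4h}\Big)\sin i
+\frac{\kappa s_2}{h}.
\ee

Let $X=\delta i$ and $Y=\sin i\,\delta\Omega$ be the differences between the
gyroscope and a spinless body released with it. The mean elements of the two
bodies differ initially by $O(\varepsilon s/h)$, which is negligible here. At
angle $\chi$ from the ascending node and distance $r$, the displacement along
$\bl$ is
\be\label{y}
y=r\,(X\sin\chi-Y\cos\chi).
\ee
To first order in spin,
\be\label{XY}
\dot X=\frac{\kappa s_1}{h},\qquad
\dot Y=\omega_Q\sin^2i\;X+\frac{\kappa s_2}{h}
-\frac{3\omega_L\sin i}{4h}\,s_3 .
\ee
In the frame of the node, the spin turns with the constant angular velocity
\be\label{w}
\bm w=\kappa\bl+\big(\omega_Q\cos i-\tfrac34\omega_L\big)\bz .
\ee
Put $w=|\bm w|$. Since $\bm w\cdot\ve_1=0$, we have $s_1=A\cos(wt+\beta)$ with
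$0\le A\le s$. The first term of $\dot Y$ therefore contributes
\be\label{YQ}
Y_Q=\frac{\kappa\omega_Q\sin^2i}{h}\,A\,
\frac{\cos\beta-\cos(wt+\beta)-wt\sin\beta}{w^2}.
\ee
The other terms of (\ref{XY}) are single integrals of the spin components.

On an equatorial orbit $Y_Q=0$. For a spin in the orbital plane,
\be\label{eq}
\sqrt{X^2+Y^2}=\frac{2\kappa s}{hw}\Big|\sin\frac{wt}{2}\Big|,\qquad
w=\omega_Q+\omega_G-\tfrac32\omega_L .
\ee
For $wt\ll1$ this is $\kappa st/h$, which reproduces both terms of equation
(5.48) of \cite{Wu}. For $\omega_L=0$ it is the beat found by Karpov
\cite{Kar}.

The resonant orbit has $\cos i=3\omega_L/4\omega_Q$. There $\bm w=\kappa\bl$,
with $\kappa\simeq\omega_G$ and $\sin i\simeq1$. For $\bs(0)=s\ve_1$,
\be\label{pol}
X=\frac sh\sin\omega_Gt,\qquad
Y=\frac sh\Big(1+\frac{\omega_Q}{\omega_G}\Big)(1-\cos\omega_Gt),
\ee
in agreement with the independent derivation of (\ref{main}). For
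$\omega_Gt\ll1$ and $\omega_Q\gg\omega_G$,
\be\label{law}
\boxed{\;y=\frac{rs}{h}\Big[\omega_Gt\,\sin\chi
-\tfrac12\,\omega_Q\omega_Gt^2\cos\chi\Big].\;}
\ee

We now show that this cannot be improved by another choice of orbit or spin.
The numerator of the last fraction in (\ref{YQ}) is the real part of
$-e^{{\rm i}\beta}(e^{{\rm i}wt}-1-{\rm i}wt)$. For $x\ge0$ we have
$|e^{{\rm i}x}-1-{\rm i}x|\le\min(x^2/2,\,2x)$. Put
$b=3\omega_L/4\omega_G=J_\oplus/Mh$, which is at most $0.02$ for the Earth. Then
\be
|\kappa|\sin^2i\le\omega_G\big(1+b|\cos i|-\cos^2i\big)
\le\omega_G\big(1+\tfrac14b^2\big).
\ee
The other terms of (\ref{XY}) form a vector of length at most
$(1+2b)\omega_Gs/h$. Hence, for every inclination, eccentricity, spin direction
and time,
\be\label{bound}
|y|\le\frac{a(1+e)s}{h}\,\omega_G
\Big[\big(1+\tfrac14b^2\big)\,\omega_Q\min\Big(\frac{t^2}{2},\frac{2t}{w}\Big)
+(1+2b)\,t\Big].
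\ee
In terms of the perigee distance $r_p$, the prefactor of the quadratic term is
\be
\frac{a(1+e)\,\omega_G\omega_Q}{h}\;\propto\;
r_p^{-11/2}\,\frac{(1-e)^2}{(1+e)^{5/2}} .
\ee
This decreases with $e$ and with $r_p$, and so does $b$. The lowest circular
polar orbit, with the spin along the line of nodes, therefore attains the
largest quadratic coefficient allowed by (\ref{bound}), to within
$b^2/4\approx10^{-4}$. Away from the pole $w\simeq\omega_Q|\cos i|$, and the
growth is at most linear after a time $1/w$.

Finally we follow the resonant motion without linearizing (\ref{sec}). Put
\be
\mu=\frac{s}{h}\,\frac{\omega_Q}{\omega_G}
=\frac sh\,\frac{J_2R^2c^2}{GMp},\qquad \bm\sigma=\frac{\bs}{s},
\ee
and let $s/h\to0$ with $\mu$, $\omega_L/\omega_G$ and $\omega_Gt$ fixed. By
(\ref{sec}), $h\cos i+\bs\cdot\bz$ is conserved. So $\cos i$ remains $O(s/h)$
and $\ve_2\to\bz$. For $\bm\sigma(0)=\ve_1$, equation (\ref{iO}) shows that
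$\psi=\delta\Omega$ obeys $\dot\psi=\mu\omega_G\sigma_2$. Relative to the node
of its own orbit, the spin turns with angular velocity
$\omega_G\ve_3-\dot\psi\,\ve_2$. Therefore
\be
\dot\sigma_1=-\dot\psi\,(\sigma_3+\mu^{-1}),\qquad
\dot\sigma_2=\omega_G\sigma_1,\qquad
\dot\sigma_3=\dot\psi\,\sigma_1 .
\ee
The first and third equations give $\sigma_1=\cos\psi-\mu^{-1}\sin\psi$. The
second then becomes a pendulum equation,
\be\label{pend}
\ddot\psi=\omega_G^2(\mu\cos\psi-\sin\psi),\qquad \psi(0)=\dot\psi(0)=0 .
\ee
Its solution starts as $\mu\omega_G^2t^2/2$ for every $\mu$, so the quadratic
law is not an artefact of the linearization. The energy integral
$\dot\psi^2=2\omega_G^2(\mu\sin\psi+\cos\psi-1)$ gives the turning point
\be\label{max}
\psi_{\max}=2\arctan\mu .
\ee
Around a spherical body the orbit tilts by at most about $2s/h$ \cite{Kar}. For
small $\mu$, the oblateness multiplies this by $\omega_Q/\omega_G$, which is
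$1.6\times10^6$ for the Earth. For a Kerr black hole
$J_2R^2\le(GM/c^2)^2$, so this ratio is below $GM/c^2p$. This is why the effect
does not appear in the Kerr solutions.

\section{Observable Effects}

For comparison we take the parameters of \cite{Wu}: a circular orbit with
$a\simeq R=6.38\times10^6$ m, $J_\oplus=5.92\times10^{33}\ {\rm kg\,m^2/s}$ and
$s=10^3\ {\rm m^2/s}$. With $J_2=1.083\times10^{-3}$,
\be
\omega_Q=63.5\ {\rm yr}^{-1},\quad
\omega_G=4.08\times10^{-5}\ {\rm yr}^{-1},\quad
\omega_L=1.07\times10^{-6}\ {\rm yr}^{-1},\quad
\frac{as}{h}=0.127\ {\rm m}.
\ee
The quadratic term of (\ref{law}) has the amplitude
\be
aY=164\ \mu{\rm m}\times\frac{s}{10^3\ {\rm m^2/s}}
\times\Big(\frac{R}{a}\Big)^{11/2}\Big(\frac{t}{1\ {\rm yr}}\Big)^2 .
\ee
At an altitude of 650 km the coefficient is $96\ \mu$m. For $a=R$ the
amplitudes compare as follows.

\begin{center}
\begin{tabular}{lccc}
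\hline
 & 1 year & 2 years & 5 years\\
\hline
Equatorial, spherical Earth \cite{Wu} & $5\ \mu$m & $10\ \mu$m & $25\ \mu$m\\
Equatorial, oblate Earth, (\ref{eq}) & $\le0.16\ \mu$m & $\le0.16\ \mu$m &
$\le0.16\ \mu$m\\
Polar, oblate Earth, (\ref{law}) & $164\ \mu$m & $0.66$ mm & $4.1$ mm\\
\hline
\end{tabular}
\end{center}

The inclination need not be tuned finely. For $\bs(0)=s\ve_1$, equation
(\ref{YQ}) multiplies the quadratic law by $[\sin(wt/2)/(wt/2)]^2$. In a
one-year experiment, an offset of $0.9^\circ$ from the pole gives $wt=1$ and
costs 8 per cent.

An error in the release gives a constant $X$ and a $Y$ that is linear in time.
It drops out of the combination
\be
a\,[\,Y(t)-2Y(t/2)+Y(0)\,]=\frac{as}{4h}\,\omega_Q\omega_Gt^2 ,
\ee
which is (\ref{DPN}) for $2NT=t$. This equals $82\ \mu$m for one year. It is
obtained from the cross-track separation at three crossings of the ascending
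node.

The Sun and the Moon break the axial symmetry, so we estimate their direct
effect. Place both in the ecliptic, with pole $\bm k$ and obliquity
$\iota=23.4^\circ$. Their averaged tide adds
$-\frac12h\omega_T(\bl\cdot\bm k)^2$ to (\ref{H}) \cite{TTN}. In terms of their
masses $M_b$ and distances $d_b$,
\be
\omega_T=\frac{3}{4n}\sum_b\frac{GM_b}{d_b^3}
\approx2.4\times10^{-3}\ {\rm yr}^{-1}.
\ee
Neglect $\omega_L$, and choose the stationary orbit whose plane contains $\bz$
and $\bm k$. Let $U=\omega_Q\bz\bz^T+\omega_T\bm k\bm k^T$, restricted to that
plane. For $\omega_Gt\ll1$, equations (\ref{XY}) become
\be
\dot X=\frac{\omega_Gs}{h}+U_{12}X-U_{11}Y,\qquad \dot Y=U_{22}X-U_{12}Y .
\ee
Hence $\ddot Y+\nu^2Y=U_{22}\,\omega_Gs/h$, with $U_{22}\simeq\omega_Q$ and
$\nu^2=\det U=\omega_Q\omega_T\sin^2\iota$. This gives
$\nu\approx0.16\ {\rm yr}^{-1}$. The signal is multiplied by
$[\sin(\nu t/2)/(\nu t/2)]^2$, a loss of 0.2 per cent after one year and 5 per
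cent after five. For the Earth, the tides thus end the quadratic growth after a
decade or two, at an amplitude of a few centimetres. For an isolated planet with
the same parameters, $\mu=0.031$, and (\ref{max}) gives a swing of $3.5^\circ$
after about $8\times10^4$ years.

\section{Summary and Discussions}

We have solved the linear-in-spin equation of motion along periodic orbits of a
general stationary axisymmetric field. Around an oblate planet, the solution
shows that a gyroscope on a polar orbit leaves its geodesic quadratically in
time. After one year the amplitude is 32 times the prediction of \cite{Wu}, and
about a thousand times what the equatorial orbit can actually deliver.

The results rest on different approximations. Section 3 is exact in the
gravitational field and of first order in spin. Section 4 is a weak-field
expansion of that solution, with remainders uniform in time. The optimality
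bound and the pendulum equation are derived from the averaged Hamiltonian
(\ref{H}), which omits terms quadratic in spin.

The oblateness amplifies the displacement and not the force. The acceleration
is still only $2\omega_Gs/a\approx4\times10^{-16}\ {\rm m/s^2}$, and a spurious
cross-track force with the same frequency and phase would be amplified equally.
The gain is against readout noise and release errors. Two identical gyroscopes
with opposite spins, as suggested in \cite{Kar}, double the signal and cancel
effects that are even in the spin. The amplified term measures the spin-orbit
force, since the spin-spin force enters $\kappa$ with a factor $\cos i$. An
error budget for a mission would have to include drag, the tesseral harmonics,
the Earth's tides, the gravity of the spacecraft and the quadrupole of the
rotor. We have not attempted one.

\end{document}
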